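\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Sym}{{\rm Sym}}
\newcommand{\Jac}{{\rm Jac}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\CP}{{\mathbb C}P}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\cd}{\partial}
\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title{The geometry of the space of vortices near the Bradlow limit: sharp estimates in every degree and genus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider $n$ vortices on a closed surface, at distance $\eps$ from the Bradlow bound. It is shown that the $L^2$ metric on their moduli space, with its Jacobian part removed and the remainder normalized, lies at logarithmic distance $\frac{\eps}{4\pi}\log(1+\frac{n}{1+\eps})+O(\eps)$ from a metric of Fubini-Study type, uniformly in $n\geq1$ and $\eps>0$. On a two-sphere, as $\eps\to0$, the condition $\eps\log n\to0$ is necessary and sufficient for convergence to the Fubini-Study metric, whether in $C^0$, in every $C^k$, or in the Gromov-Hausdorff sense. It also implies uniform convergence of the spectrum.
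\end{abstract}

\section{Introduction}

Static $n$-vortices of the critically coupled abelian Higgs model on a closed surface $\Sigma$ form a compact complex manifold $M_n$. The kinetic energy of the model gives $M_n$ a k\"ahler metric $g$, the $L^2$ metric, whose geodesics approximate slow vortex motion and whose Laplacian models quantum vortex motion \cite{mansut}. This metric is hardly ever known in closed form. It simplifies, however, when the parameter $\eps$, which measures the room left on $\Sigma$ once the vortices have been accommodated, tends to zero. This is the Bradlow, or dissolving, limit.

Baptista and Manton \cite{bapman} argued that on a round sphere $g/\eps$ should approach the Fubini-Study metric $g_0$ on $M_n\equiv\CP^n$. Garc\'ia Lara and Speight \cite{garspe} proved this for every metric on $S^2$. They showed that $|g/\eps-g_0|\leq C\eps g_0$ for $0<\eps<1$, where $C$ is an undetermined constant depending on $n$. Their theorem does not control derivatives, and they raised the problems of bounding $C$ explicitly on the round sphere and of finding its dependence on $n$. The second problem matters because the Fubini-Study spectrum is used in the quantum statistical mechanics of vortices \cite{manwan}, where $n$ is large.

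In positive genus, Manton and Rom\~ao \cite{manrom} found that $g$ should degenerate to the pullback $g_\Jac$ of the flat metric on the Jacobian, and Rink \cite{rin} that it should become proportional to a Fubini-Study metric along each fibre of the Abel-Jacobi map. Both derivations truncate the vortex equations and do not estimate the error. On a flat torus, Gonz\'alez-Arroyo and Ramos \cite{gonram} expanded $g$ as a formal power series, leaving its convergence open. We also recall seminar announcements, by Chaudhuri, Harland and Speight, of $C^1$ convergence on $S^2$ and of a leading order description in higher genus, both for fixed $n$. We have no written account to cite, and claim no priority for those statements.

In this paper we determine how good the Fubini-Study approximation is when $n$ and $\eps$ vary independently. For every genus and degree there is a natural k\"ahler metric $g_0$ on $M_n$, which on the sphere is the Fubini-Study metric. We compute the distance between $(g-g_\Jac)/\eps$ and $g_0$ up to an error $C\eps$, with $C$ independent of both $n$ and $\eps$. In particular, the best constant in the estimate of \cite{garspe} behaves, as $\eps\to0$, like $\frac1{4\pi}\log n+O(1)$, and on the round sphere we obtain numerical bounds valid for all $\eps$. We then show that the expansion in powers of $\eps$ converges in every $C^k$ for $\eps<c/\log(n+1)$. This proves the predictions of \cite{manrom,rin}, with all derivatives and including at special divisors. On $S^2$ the $C^k$ estimates are uniform in $n$, and $\eps\log n\to0$ is the exact threshold for convergence.

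Section \ref{sec2} defines the metrics and states the theorems. Section \ref{sec3} compares vortices with pseudo-vortices, using the Green's function of $\Sigma$ in place of Sobolev estimates. The upper bound on the distance between the metrics is proved in section \ref{sec4}, and the matching lower bound in section \ref{sec5}. Derivatives are treated in section \ref{sec6} and the spectrum in section \ref{sec7}.

\section{Statement of the theorems}\label{sec2}

Let $(\Sigma,g_\Sigma)$ be a closed, connected, oriented surface of genus $r$, and $(L,h)$ a hermitian line bundle on it of degree $n\geq1$. We take $h$, and the $L^2$ product $\ip{\cdot,\cdot}$, to be complex linear in the first argument. An unadorned $\|\cdot\|$ is an $L^2$ norm, integrals are over $\Sigma$ unless marked otherwise, and $\Delta$ is the non-negative Laplacian. Locally, a unitary connexion is $\d_A=\d-iA$, with curvature $F_A=\d A$. A {\em vortex} is a solution of
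\begin{equation}\label{vort}
\ol\cd_A\phi=0,\qquad *F_A=\tfrac12(\tau-|\phi|^2).
\end{equation}
We assume that
\[
\eps:=\tau|\Sigma|-4\pi n>0 .
\]
Then $\|\phi\|^2=\eps$, and taking the divisor of $\phi$ identifies the space $M_n$ of vortices modulo gauge with $\Sym_n\Sigma$ \cite{bra}. If $v\in TM_n$ is the velocity of a curve of vortices, the $L^2$ metric is given by
\begin{equation}\label{L2}
g(v,v)=\min_{\chi:\Sigma\to{\mathbb R}}\left(\|\dot\phi+i\chi\phi\|^2+\|\dot A+\d\chi\|^2\right).
\end{equation}
The rescaling $(g_\Sigma,\tau,\phi)\mapsto(\lambda g_\Sigma,\tau/\lambda,\phi/\sqrt\lambda)$ preserves \eqref{vort}, $\eps$ and $g$. So we assume from now on that $|\Sigma|=1$.

For $D\in\Sym_n\Sigma$, the bundle ${\cal O}(D)$ has a hermitian metric of constant curvature, unique up to scale. Hence $L$ has a connexion $\wh A$ of constant curvature and a section $\psi$ with divisor $D$ such that $\ol\cd_{\wh A}\psi=0$. The pair $(\psi,\wh A)$ is unique up to gauge and constant rescaling of $\psi$. When $\|\psi\|=1$, we follow \cite{bapman,garspe} in calling $(\sqrt\eps\psi,\wh A)$ the {\em pseudo-vortex} with divisor $D$. The map $D\mapsto[\wh A]$ is the Abel-Jacobi map.

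By a {\em lift} of a smooth family of divisors $D(t)$ we mean a smooth family of such pairs of the form $(\psi(t),\wh A+\alpha(t))$, where $\wh A$ is fixed and the one-forms $\alpha(t)$ are harmonic. Given a lift of a curve with velocity $v$, we write $\xi=\dot\psi$ and define
\begin{equation}\label{g0}
g_\Jac(v,v):=\|\dot\alpha\|^2,\qquad
g_0(v,v):=\min_{\lambda\in\C}\frac{\|\xi+\lambda\psi\|^2}{\|\psi\|^2}.
\end{equation}
Thus $g_\Jac$ is the pullback of the flat $L^2$ metric on the Jacobian.

\begin{lemma}\label{lift}
Every point of $M_n$ has a neighbourhood with a lift in which $\psi$ depends holomorphically on $D$. The forms \eqref{g0} do not depend on the lift, and $g_0$ is a k\"ahler metric.
\end{lemma}

\begin{proof}
Let $(\psi_0,\wh A)$ represent $D_0=\sum m_jp_j$, and choose disjoint coordinate discs $|z_j|<3$ centred on the distinct points $p_j$. A nearby divisor $D$ is the zero set of monic polynomials $P_j(z_j)$ close to $z_j^{m_j}$, whose coefficients are holomorphic coordinates on $M_n$. Let $\theta$ be a smooth function on $[1,2]$ equal to $1$ near $1$ and to $0$ near $2$. Put
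\[
R_D=\begin{cases}P_j/z_j^{m_j},&|z_j|\leq1,\\
\exp\big(\theta(|z_j|)\log(P_j/z_j^{m_j})\big),&1\leq|z_j|\leq2,\\
1,&\text{elsewhere.}\end{cases}
\]
The form $\ol\cd R_D/R_D$ on the annuli, extended by zero, is smooth and depends holomorphically on $D$. Its Hodge decomposition may be written $i\alpha_D^{0,1}+\ol\cd k_D$, with $\alpha_D$ real and harmonic and $\int k_D=0$. Then $(e^{-k_D}R_D\psi_0,\wh A+\alpha_D)$ is the required lift.

Two lifts of one curve satisfy $\psi'=\gamma\psi$, where each $\gamma(t):\Sigma\to\C^\times$ has constant modulus and $\d(\dot\gamma/\gamma)=i(\dot\alpha'-\dot\alpha)$. An exact harmonic form vanishes, so $\dot\alpha'=\dot\alpha$ and $\dot\gamma/\gamma$ is constant on $\Sigma$. Hence \eqref{g0} is well defined.

In a holomorphic lift, $g_0$ has k\"ahler form $\omega_0=\frac i2\cd\ol\cd\log\|\psi\|^2$. Finally, at $D_0$ we have $\xi/\psi_0=\dot P_j/z_j^{m_j}-\dot k$ near $p_j$, with $\deg\dot P_j<m_j$. This is unbounded for some $j$ unless $v=0$, so $g_0$ is positive definite.
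\end{proof}

On a fibre ${\mathbb P}(H^0(L,\ol\cd_{\wh A}))$ of the Abel-Jacobi map, $g_0$ is the Fubini-Study metric for which the projection from the $L^2$ unit sphere is a Riemannian submersion. If $\Sigma=S^2$ there is only one fibre, $g_\Jac=0$, and $g_0$ is the metric used in \cite{garspe}. It then has diameter $\pi/2$ and sectional curvatures in $[1,4]$.

We define the {\em normalized $L^2$ metric} and its {\em distortion} by
\[
g_\eps:=\frac{g-g_\Jac}{\eps},\qquad
\delta(n,\eps):=\sup_{0\neq v\in TM_n}\left|\log\frac{g_\eps(v,v)}{g_0(v,v)}\right|.
\]
On $S^2$, $g_\eps=g/\eps$, and the main theorem of \cite{garspe} says that $\delta(n,\eps)\to0$ as $\eps\to0$ with $n$ fixed. Our main result is

\begin{thm}\label{main}
There exists $C>0$, depending only on $g_\Sigma$, such that, for all $n\geq1$ and all $\eps>0$, $g_\eps$ is positive definite and
\[
\left|\delta(n,\eps)-\frac{\eps}{4\pi}\log\left(1+\frac{n}{1+\eps}\right)\right|\leq C\eps.
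\]
If $\Sigma$ is a round sphere then, for all $n\geq1$ and all $\eps>0$,
\[
\big(18(n+2)\big)^{-\eps/4\pi}g_0\leq g_\eps\leq\big(e(n+2)\big)^{\eps/4\pi}g_0.
\]
\end{thm}

This gives the exact asymptotics of $\delta$ whenever $n\to\infty$ and $\eps/n\to0$.

To discuss derivatives, let $\nabla$ be the Levi-Civita connexion of $g_0$. For a covariant tensor $T$, let $\|T\|_{C^k}$ be the supremum of $|\nabla^iT(X_1,X_2,\ldots)|$ over $i\leq k$ and $g_0$-unit vectors $X_1,X_2,\ldots$. Write $\omega_\eps$ for the k\"ahler form of $g_\eps$, $G$ for the Green's operator of $\Delta$ (see section \ref{sec3}), and
\[
\Lambda:=\log(n+1).
\]

\begin{thm}\label{series}
There exist $c_0>0$, depending only on $g_\Sigma$, and smooth real functions $\Phi_1,\Phi_2,\ldots$ on $M_n$ such that, for $0<\eps\Lambda<c_0$ and all $k\geq0$,
\[
\omega_\eps=\omega_0+\frac i2\cd\ol\cd\sum_{j\geq1}\eps^j\Phi_j,\qquad
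\|\Phi_j\|_{C^k}\leq C_k(\Lambda/c_0)^j.
\]
Here $\Phi_1=-\frac12\int|\psi|^2G|\psi|^2$, with $\|\psi\|=1$. In particular,
\[
\|g_\eps-g_0\|_{C^k}\leq C_k'\,\eps\Lambda\qquad\text{whenever }\eps\Lambda\leq c_0/2.
\]
The constants $C_k,C_k'$ depend only on $k$, $g_\Sigma$ and $n$. If $\Sigma=S^2$, with any metric, they are independent of $n$.
\end{thm}

So, in every genus and degree, $g=g_\Jac+\eps g_0+O(\eps^2)$ in every $C^k$. On the sphere, the restriction on $\eps\Lambda$ cannot be avoided by identifying $M_n$ with $\CP^n$ in some other way:

\begin{thm}\label{equiv}
Let $\Sigma=S^2$, with any metric. For a sequence of pairs $(n,\eps)$ with $\eps\to0$, the following are equivalent:
\begin{enumerate}
\item[(a)] $\eps\log n\to0$;
\item[(b)] $\|g_\eps-g_0\|_{C^k}\to0$ for every $k$;
\item[(c)] $\|g_\eps-g_0\|_{C^0}\to0$;
\item[(d)] the Gromov-Hausdorff distance from $(M_n,g_\eps)$ to $(M_n,g_0)$ tends to $0$.
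\end{enumerate}
\end{thm}

In the proofs, $C$ and $c$ denote positive constants which depend only on $g_\Sigma$ and may change at each occurrence. We abbreviate
\[
a:=\frac{\eps}{4\pi},\qquad \nu:=1+\frac{n}{1+\eps}.
\]

\section{Convergence of vortices to pseudo-vortices}\label{sec3}

We start from the same reduction as \cite{bra,garspe}. If $(\psi,\wh A)$ represents $D$, the vortex with divisor $D$ is
\begin{equation}\label{ansatz}
\phi=\sqrt\eps\,e^{u/2}\psi,\qquad A=\wh A-\tfrac12*\d u,
\end{equation}
where
\begin{equation}\label{kw}
\Delta u+\eps|\psi|^2e^u=\eps.
\end{equation}
For each $\eps>0$ this equation has exactly one smooth real solution \cite{kazwar,bra}. Its linearization is invertible, so $u$ varies smoothly with $\psi$. Note that
\[
\rho:=|\psi|^2e^u=|\phi|^2/\eps
\]
is a probability density on $\Sigma$. The aim of this section is the following comparison.

\begin{prop}\label{pseudo}
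There exists $C_*>0$, depending only on $g_\Sigma$, such that, for all $n$, $\eps$ and $D$, the solution of \eqref{kw} with $\|\psi\|=1$ satisfies
\[
\|u\|_{C^0}\leq\beta:=a(\log\nu+C_*).
\]
That is, $e^{-\beta}|\psi|^2\leq|\phi|^2/\eps\leq e^\beta|\psi|^2$ everywhere.
\end{prop}

The idea is that $-u$ is, up to a constant, the electrostatic potential of the charge $\eps\rho$, and that $\rho$ cannot be very concentrated. We begin with a standard mean value inequality.

\begin{lemma}\label{mean}
Let $\ol\cd_{A}s=0$, where $A$ is any unitary connexion with $2*F_{A}\leq b$ for a constant $b\geq0$. Then $|s|^2\leq C(1+b)\|s\|^2$. On the round sphere, $|s|^2\leq(1+b/4\pi)\|s\|^2$.
\end{lemma}

\begin{proof}
Away from the zeros of $s$, $\Delta\log|s|^2=2*F_A$, and so $\Delta\log|s|^2\leq b$ on $\Sigma$ as distributions. By compactness, each $x\in\Sigma$ is the centre of a conformal chart $|z|<1$ with conformal factor in $[c,C]$. There $\log|s|^2+Cb|z|^2$ is subharmonic, and hence so is its exponential. Averaging the exponential over $|z|^2<1/(1+b)$ gives the first claim.

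On the round sphere let $S=\sin^2(\vartheta/2)$, where $\vartheta$ is the angle from $x$. This is the area of the cap of angle $\vartheta$, and $\Delta\log(1-S)=4\pi$ away from the antipode of $x$. So $|s|^2(1-S)^{-b/4\pi}$ is subharmonic there, and its mean on each circle of constant $S$ is at least $|s(x)|^2$. Hence
\[
\|s\|^2\geq|s(x)|^2\int_0^1(1-S)^{b/4\pi}\,\d S=\frac{|s(x)|^2}{1+b/4\pi}.\qedhere
\]
\end{proof}

\begin{lemma}\label{density}
Every vortex has $\rho\leq C\nu$. On the round sphere, $\rho\leq n+2$.
\end{lemma}

\begin{proof}
Lemma \ref{mean}, with $s=\phi$ and $b=\tau=4\pi(n+a)$, gives $\rho\leq C(1+n+a)$, with $C=1$ on the round sphere. At a maximum of $|\phi|$ we have $0\leq\Delta\log|\phi|^2=\tau-|\phi|^2$, so also $\rho\leq\tau/\eps=1+n/a$. Use the first bound if $a\leq1$ and the second if $a\geq1$.
\end{proof}

Let $G(x,y)$ be the symmetric Green's function of $\Delta$, shifted by a constant so that $\min G=0$, and write $(G\sigma)(x)=\int G(x,\cdot)\sigma$. Then $\Delta G\sigma=\sigma-\int\sigma$, and $G1$ is constant. Put $\ell=4\pi G$ and denote geodesic distance by $|x-y|$. It is classical that
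\begin{equation}\label{green}
\big|\ell(x,y)+\log|x-y|^2\big|\leq C.
\end{equation}
Since $|y-z|\leq2\max\{|x-y|,|x-z|\}$, there are constants $K_1\geq1$ and $K_2\geq0$, depending only on $g_\Sigma$, such that
\begin{align}
{\rm area}\{y:\ell(x,y)>t\}&\leq K_1e^{-t},\label{G1}\\
\ell(y,z)&\geq\min\{\ell(x,y),\ell(x,z)\}-K_2.\label{G2}
\end{align}
On the round sphere $\ell=-\log\sin^2(\vartheta/2)$, and $\sin(\vartheta/2)$ is proportional to chordal distance. There we may take $K_1=1$ and $K_2=\log4$.

The second inequality in the next lemma is needed to get the sharp coefficient in Theorem \ref{main}. Simply doubling the first would lose a factor of $2$.

\begin{lemma}\label{pot}
Let $\sigma$ be a probability density with $\sigma\leq N$. Then, everywhere on $\Sigma$,
\begin{align*}
4\pi G\sigma&\leq\log(K_1N)+1,\\
4\pi\Big(2G\sigma-\int\sigma G\sigma\Big)&\leq\log(K_1N)+\tfrac32+K_2.
\end{align*}
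\end{lemma}

\begin{proof}
Fix $x$, and let $m(t)$ be the integral of $\sigma$ over $\{\ell(x,\cdot)>t\}$. By \eqref{G1}, $m(t)\leq m_*(t):=\min\{1,K_1Ne^{-t}\}$, where $K_1N\geq1$. Since $\ell\geq0$,
\[
4\pi G\sigma(x)=\int_0^\infty m\,\d t\leq\int_0^\infty m_*\,\d t=\log(K_1N)+1.
\]
Integrating \eqref{G2} against $\sigma(y)\sigma(z)$ gives $4\pi\int\sigma G\sigma\geq\int_0^\infty m^2\,\d t-K_2$. As $2m-m^2$ is increasing for $m\in[0,1]$, the left side of the second inequality is at most
\[
K_2+\int_0^\infty(2m_*-m_*^2)\,\d t=K_2+\log(K_1N)+\tfrac32.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{pseudo}]
Define
\[
f:=\eps G\rho,\qquad E:=\int\rho f.
\]
By Lemmas \ref{density} and \ref{pot}, $0\leq f\leq\beta$ for a suitable $C_*$. By \eqref{kw}, $\Delta(u+f)=0$, so $u=\kappa-f$ for a constant $\kappa$. Since $\int\rho e^{-u}=\|\psi\|^2=1$, we have $e^\kappa=\int\rho e^f$. Jensen's inequality now gives
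\begin{equation}\label{kappa}
0\leq E\leq\kappa\leq\max f\leq\beta.
\end{equation}
Hence $|u|=|\kappa-f|\leq\beta$.
\end{proof}

We keep the notation $f$, $E$, $\kappa$ and $\beta$ in what follows.

\section{Convergence of the metric}\label{sec4}

In \cite{garspe} the metric is controlled by estimating the solutions of two linear PDEs. These are the real and imaginary parts of equation \eqref{EL} below, which for flat tori also appears, together with \eqref{value}, in \cite{gonram}. We use the associated minimum principle instead, and so never need to estimate the solutions.

\begin{lemma}\label{variational}
For any lift of a curve with velocity $v$,
\[
g_\eps(v,v)=\min_{w:\Sigma\to\C}Q(w),\qquad
Q(w):=\int e^u|\xi+w\psi|^2+\frac1\eps\|\d w\|^2.
\]
The minimizer is the unique solution of
\begin{equation}\label{EL}
\Delta w+\eps\rho w=-\eps e^uh(\xi,\psi).
\end{equation}
It has real part $\dot u/2$, and
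\begin{equation}\label{value}
g_\eps(v,v)=\int e^u\left(|\xi|^2+\ol w\,h(\xi,\psi)\right).
\end{equation}
\end{lemma}

\begin{proof}
Differentiate \eqref{ansatz} along the lift and set $w=\dot u/2+i\chi$. Then
\[
\dot\phi+i\chi\phi=\sqrt\eps\,e^{u/2}(\xi+w\psi),\qquad
\dot A+\d\chi=\dot\alpha-\tfrac12*\d\dot u+\d\chi.
\]
Harmonic, coexact and exact forms are mutually orthogonal, so \eqref{L2} becomes
\[
g(v,v)=\|\dot\alpha\|^2+\eps\min_\chi Q(\dot u/2+i\chi).
\]
Now $Q$ is a strictly convex quadratic functional with Euler-Lagrange equation \eqref{EL}, and $\Delta+\eps\rho$ is invertible. Differentiating \eqref{kw} shows that $\dot u/2$ solves the real part of \eqref{EL}. So the minimizer of $Q$ over all $w$ has real part $\dot u/2$, and the two minima agree. Multiplying \eqref{EL} by $\ol w$, integrating, and substituting into $Q$ gives \eqref{value}.
\end{proof}

Multiplying $\psi(t)$ by a complex function of $t$, we can arrange that $\|\psi\|=1$ and $\ip{\xi,\psi}=0$ at the point of interest. Then $g_0(v,v)=\|\xi\|^2$.

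\begin{prop}\label{sandwich}
If $\psi$ and $\xi$ are orthonormal, then
\[
e^\kappa\left(\int e^{2f}|\xi|^2\right)^{-1}\leq g_\eps(v,v)\leq e^\kappa.
\]
\end{prop}

\begin{proof}
Since $f\geq0$, we have $g_\eps(v,v)\leq Q(0)=\int e^{\kappa-f}|\xi|^2\leq e^\kappa$.

For the lower bound, put $\sigma=h(\xi,\psi)$ and $q=e^{-u}|\xi|^2$. Then $\int\sigma=0$, so $\Delta G\sigma=\sigma$. For every $w$,
\[
1=\ip{\xi+w\psi,\xi}-\int w\ol\sigma=\ip{\xi+w\psi,\xi}-\ip{\d w,\d G\sigma},
\]
and the Cauchy-Schwarz inequality gives
\begin{equation}\label{dual}
1\leq Q(w)\left(\int q+\eps\int\ol\sigma G\sigma\right).
\end{equation}
We bound the last term as one bounds an exchange energy by a direct energy in Hartree-Fock theory. Since $|\sigma|^2=\rho q$,
\[
|\sigma(x)\sigma(y)|\leq\tfrac12\big(\rho(x)q(y)+\rho(y)q(x)\big).
\]
The kernel $G$ is symmetric and non-negative, so $\eps\int\ol\sigma G\sigma\leq\eps\int qG\rho=\int qf$. Hence the bracket in \eqref{dual} is at most
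\[
\int(1+f)e^{f-\kappa}|\xi|^2\leq e^{-\kappa}\int e^{2f}|\xi|^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, upper bounds]
Let $g_0(v,v)=1$ and $N=\max\rho$. By \eqref{kappa} and Lemma \ref{pot},
\[
\kappa\leq a\big(\log(K_1N)+1\big),\qquad
2f-\kappa\leq2f-E\leq a\big(\log(K_1N)+\tfrac32+K_2\big).
\]
So Proposition \ref{sandwich} gives
\[
\big(e^{3/2+K_2}K_1N\big)^{-a}\leq g_\eps(v,v)\leq(eK_1N)^a.
\]
In particular $g_\eps$ is positive definite. By Lemma \ref{density}, $N\leq C\nu$, so $\delta(n,\eps)\leq a(\log\nu+C)$. On the round sphere $N\leq n+2$, $K_1=1$ and $e^{3/2+K_2}=4e^{3/2}<18$.
\end{proof}

\section{Sharpness of the estimate}\label{sec5}

It remains to show that $\delta(n,\eps)\geq a(\log\nu-C)$. Proposition \ref{sandwich} suggests how. We should take $\psi$ as concentrated as possible, to make $\kappa$ large, and place $\xi$ far from the peak of $\psi$, where $f$ is small. The following is an elementary version of the peak section construction of k\"ahler geometry \cite{tia}. Let $B_R$ denote the geodesic ball of radius $R$ about a point $p$.

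\begin{lemma}\label{peak}
There exist $p\in\Sigma$ and $R,\gamma_1,n_0>0$, depending only on $g_\Sigma$, with the following property. For each $n\geq n_0$ there are a constant curvature connexion on $L$ and orthonormal holomorphic sections $\psi,\xi$ such that
\[
|\psi(x)|^2\leq Cne^{-2\gamma_1n|x-p|^2}\ \text{ on }\Sigma,\qquad
|\xi|^2\leq Ce^{-cn}\ \text{ on }B_{2R}.
\]
\end{lemma}

\begin{proof}
Fix a holomorphic line bundle $L_1$ of degree $1$ with a hermitian metric of constant curvature, and identify $L$ with $L_1^n$. Let $m=2r+1$. Every line bundle of degree at least $m$ is very ample \cite[ch.~2]{grihar}.

Let $s_1,\ldots,s_d$ be an orthonormal basis of $H^0(L_1^m)$, and $p$ a maximum point of $\sum|s_i|^2$. After a unitary change of basis, $s_2,\ldots,s_d$ vanish at $p$. By very ampleness they have no other common zero, and one of them has a simple zero at $p$. So $\sum_{i\geq2}|s_i(x)|^2\geq c|x-p|^2$, whence $|s_1(x)|^2\leq|s_1(p)|^2-c|x-p|^2$. The section $s=s_1/|s_1(p)|$ therefore satisfies
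\begin{equation}\label{gauss}
1-C|x-p|^2\leq|s(x)|^2\leq e^{-c|x-p|^2},
\end{equation}
the lower bound holding because $|s|^2$ is smooth and maximal at $p$. Put $s'=s_2/\max|s_2|$, and choose $R$ so that $|s'|\leq1/4$ on $B_{2R}$.

For $n\geq n_0:=4m$, write $n=km+j$ with $m\leq j<2m$, so that $k\geq n/2m$. For each of these finitely many $j$, fix $\eta_j\in H^0(L_1^j)$ with $\eta_j(p)\neq0$. Since $\dim H^0(L_1^j)\geq2$, there is a nonzero $\eta\in H^0(L_1^j)$ with $(s')^k\eta$ orthogonal to $s^k\eta_j$. Set
\[
\psi=\frac{s^k\eta_j}{\|s^k\eta_j\|},\qquad\xi=\frac{(s')^k\eta}{\|(s')^k\eta\|}.
\]
Integrating over $B_{c/\sqrt n}$ and using the lower bound in \eqref{gauss} gives $\|s^k\eta_j\|^2\geq c/n$. The upper bound in \eqref{gauss} then gives the estimate for $\psi$. All norms on $H^0(L_1^j)$ are equivalent, so
\[
\|(s')^k\eta\|^2\geq4^{-k}\int_{|s'|>1/2}|\eta|^2\geq c\,4^{-k}\max|\eta|^2.
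\]
On $B_{2R}$ we have $|(s')^k\eta|^2\leq16^{-k}\max|\eta|^2$, so $|\xi|^2\leq C4^{-k}$ there.
\end{proof}

We must check that the true vortex inherits the concentration of its pseudo-vortex, even when $\eps$ is large.

\begin{lemma}\label{conc}
There exist $\nu_0,\gamma>0$, depending only on $g_\Sigma$, such that the following hold whenever $\nu\geq\nu_0$. Here $\psi,\xi$ are as in Lemma \ref{peak}, and $\rho,f,E$ belong to the vortex with divisor $(\psi)$.
\begin{enumerate}
\item[(i)] $\rho\leq e^{-\gamma n}$ outside $B_R$, and $e^{2\beta}|\xi|^2\leq e^{-\gamma n}$ on $B_{2R}$.
\item[(ii)] $f\leq Ca$ outside $B_{2R}$.
\item[(iii)] $E\geq a(\log\nu-C)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $n\geq\nu-1$ and $\beta/n\leq(\log\nu+C_*)/(\nu-1)$. So taking $\nu_0\geq2$ large makes $n$ as large, and $\beta/n$ as small, as we please. Since $\rho\leq e^\beta|\psi|^2$, (i) follows from Lemma \ref{peak}.

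For $x\notin B_{2R}$, $G(x,\cdot)\leq C$ on $B_R$, while $\rho\leq1$ outside $B_R$. Hence $f(x)\leq\eps(C+G1)$, which is (ii).

For (iii), let $\mu=\gamma_1n/(8(1+a))$, and note that $\mu\geq c\nu$. By \eqref{green} and the inequality $\log t\leq t$, applied to $t=\mu|x-y|^2$,
\[
\ell(x,y)\geq\log\mu-C-2\mu|x-p|^2-2\mu|y-p|^2.
\]
Integrating this against $a\rho(x)\rho(y)$ gives
\begin{equation}\label{Elow}
E\geq a(\log\nu-C)-\frac12\int\rho W,\qquad W(x):=\frac{a}{1+a}\gamma_1n|x-p|^2.
\end{equation}
Now apply Jensen's inequality, first for the density $\rho$ and then for $|\psi|^2=\rho e^{-u}$:
\[
\int\rho(W-u)\leq\log\int|\psi|^2e^W\leq\frac a{1+a}\log\int|\psi|^2e^{\gamma_1n|x-p|^2}\leq Ca.
\]
The last step uses Lemma \ref{peak}. Also $\int\rho u=\kappa-E\leq\beta-E$. Substituting into \eqref{Elow},
\[
E\geq a(\log\nu-C)-\tfrac12(\beta-E).
\]
Hence $E\geq2a(\log\nu-C)-\beta$, and (iii) follows because $\beta=a(\log\nu+C_*)$.
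\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, lower bound]
If $\nu<\nu_0$, then $\delta\geq0\geq a(\log\nu-\log\nu_0)$. Otherwise, let $v$ be the velocity at $t=0$ of the curve of divisors $(\psi+t\xi)$, so that $g_0(v,v)=1$. Since $\log\nu\leq n$,
\begin{equation}\label{small}
\beta e^{-\gamma n}\leq Ca.
\end{equation}
Outside $B_{2R}$ we have $e^{2f}-1\leq e^{Ca}-1$, and inside it $e^{2f}-1\leq2\beta e^{2\beta}$. So, by Lemma \ref{conc}(i) and \eqref{small},
\[
\int e^{2f}|\xi|^2\leq e^{Ca}+2\beta e^{-\gamma n}\leq e^{Ca}+Ca\leq e^{2Ca}.
\]
Proposition \ref{sandwich}, \eqref{kappa} and Lemma \ref{conc}(iii) now give
\[
\delta(n,\eps)\geq\log g_\eps(v,v)\geq E-Ca\geq a(\log\nu-C).\qedhere
\]
\end{proof}

The same pair of sections shows that the distortion can be detected intrinsically.

\begin{prop}\label{diam}
If $\nu\geq\nu_0$, then
\[
{\rm diam}(M_n,g_\eps)^2\geq\frac{\pi^2}4+\frac{\eps}{16\pi}(\log\nu-C)-Ce^{-\gamma n/2}.
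\]
\end{prop}

\begin{proof}
Let ${\cal S}$ be the unit sphere in $L^2(\Sigma,{\mathbb R})$, give $\Omega^1(\Sigma)$ its $L^2$ norm, and consider the map
\[
M_n\to{\cal S}\times\Omega^1(\Sigma),\qquad D\mapsto\left(\sqrt\rho,\ \frac{\d f}{2\sqrt\eps}\right).
\]
Take any lifted curve, and let $w$ be the minimizer in Lemma \ref{variational} at $t=0$. Since ${\rm Re}\,w=\dot u/2$ and $\d u=-\d f$,
\[
g_\eps(v,v)\geq\|e^{u/2}(\dot\psi+w\psi)\|^2+\frac1{4\eps}\|\d\dot f\|^2.
\]
The first term is the squared speed at $t=0$ of the curve $e^{u(t)/2+it\,{\rm Im}\,w}\psi(t)$, whose pointwise modulus is $\sqrt{\rho(t)}$. Taking the modulus does not increase $L^2$ distances. Hence our map does not increase the lengths of curves, and for any two divisors
\begin{equation}\label{dist}
{\rm dist}_{g_\eps}(D,D')^2\geq\Big(\arccos\int\sqrt{\rho\rho'}\Big)^2+\frac1{4\eps}\|\d f-\d f'\|^2.
\end{equation}

Take $D=(\psi)$ and $D'=(\xi)$ from Lemma \ref{peak}. By Proposition \ref{pseudo} and Lemma \ref{conc}(i), $\rho'\leq e^{-\gamma n}$ on $B_{2R}$ and $\rho\leq e^{-\gamma n}$ outside it. So $\int\sqrt{\rho\rho'}\leq2e^{-\gamma n/2}$. Also $\int\rho'f\leq Ca$, by Lemma \ref{conc}(ii) and \eqref{small}. Since $\int\rho f'=\int\rho'f$ and $\int\rho'f'\geq0$,
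\[
\frac1\eps\|\d f-\d f'\|^2=\int(f-f')(\rho-\rho')\geq E-2\int\rho'f\geq a(\log\nu-C).
\]
Substituting these bounds into \eqref{dist} proves the claim.
\end{proof}

\section{Convergence of the derivatives}\label{sec6}

We shall construct a k\"ahler potential for $g_\eps$ and continue it holomorphically in $\eps$ and in the moduli, to a domain whose size we know. Cauchy's inequalities, which are insensitive to dimension, then bound all its derivatives. The potential is essentially the critical value of the action for \eqref{kw}. This is the usual recipe for a k\"ahler quotient \cite{hklr}; for potentials on vortex moduli spaces, compare \cite{cheman}.

By Lemma \ref{mean} with $b=4\pi n$, and Lemma \ref{pot}, there is a constant $K_3$, depending only on $g_\Sigma$, such that
\begin{equation}\label{K3}
G|s|^2\leq K_3\Lambda\|s\|^2
\end{equation}
for every section $s$ of $L$ which is holomorphic for some constant curvature connexion. Put $c_0=1/(200K_3)$, and let ${\cal U}$ be the open set of $\sigma\in C^0(\Sigma,\C)$ such that
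\[
\Big|\int\sigma-1\Big|<\frac14,\qquad\int|\sigma|<2,\qquad\big\|G|\sigma|\big\|_{C^0}<2K_3\Lambda.
\]

\begin{lemma}\label{potential}
There is a holomorphic function $\Phi$ on $\{\eps\in\C:|\eps|\Lambda<c_0\}\times{\cal U}$, with $|\Phi|\leq2$, which has the following properties.
\begin{enumerate}
\item[(i)] It is unchanged by positive rescalings of $\sigma$ within ${\cal U}$.
\item[(ii)] If $\int\sigma=1$, then $\Phi(\eps,\sigma)=-\frac\eps2\int\sigma G\sigma+O(\eps^2)$.
\item[(iii)] Define $\Psi_\eps(D):=\Phi(\eps,|\psi|^2)$, where $\psi$ represents $D$ and $\|\psi\|=1$. Then $\omega_\eps=\omega_0+\frac i2\cd\ol\cd\Psi_\eps$ for real $\eps>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $f\in C^0(\Sigma,\C)$ with $\|f\|_{C^0}\leq1/10$, set
\[
Z=\int\sigma e^{-f},\qquad\rho=\frac{\sigma e^{-f}}Z,\qquad T(f)=\eps G\rho.
\]
Since $|e^{-f}-1|\leq0.11$, we have $|Z-1|<1/2$ and $|\rho|\leq2.22|\sigma|$. Hence
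\[
\|T(f)\|_{C^0}\leq4.44K_3\Lambda|\eps|<1/40.
\]
The map $T$ is holomorphic in $(f,\eps,\sigma)$. By Cauchy's inequality, its derivative in $f$ has norm at most $1/2$ on the ball $\|f\|_{C^0}\leq1/20$, which it preserves. So the iterates $T^j(0)$ converge, uniformly in $(\eps,\sigma)$, to a fixed point $f$ which is holomorphic in $(\eps,\sigma)$. At this fixed point define, using principal logarithms,
\[
{\cal K}=\log Z+\frac12\int\rho f,\qquad\Phi={\cal K}-\log\int\sigma.
\]
Then $|\Phi|\leq\log2+\log\frac43+0.06<2$. Rescaling $\sigma$ does not change $T$, which gives (i). If $\int\sigma=1$ then $f=\eps G\sigma+O(\eps^2)$, which gives (ii).

Now let $\eps>0$ and $\sigma=|\psi|^2$. By \eqref{K3}, $\sigma\in{\cal U}$ when $\|\psi\|$ is close to $1$. The function $u=-f-\log Z$ is real and solves \eqref{kw} weakly. By elliptic regularity it is the solution considered in section \ref{sec3}. Under a variation of $\sigma$, the symmetry of $G$ shows that $\frac12\int\rho f=\frac\eps2\int\rho G\rho$ has derivative $\int\rho\dot f$. This cancels the term containing $\dot f$ in the derivative of $\log Z$, leaving
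\[
\dot{\cal K}=\int e^u\dot\sigma.
\]
Take a holomorphic lift $\psi(t)$ of a holomorphic curve in $M_n$, and put $\xi=\cd_t\psi$ and $w=\cd_tu$. Then
\[
\cd_t{\cal K}=\int e^uh(\xi,\psi),\qquad
\cd_{\ol t}\cd_t{\cal K}=\int e^u\left(|\xi|^2+\ol w\,h(\xi,\psi)\right).
\]
Applying $\cd_t$ to \eqref{kw} shows that $w$ solves \eqref{EL}. So, by \eqref{value}, $\cd_{\ol t}\cd_t{\cal K}=g_\eps(v,v)$ for $v=\cd/\cd\,{\rm Re}\,t$. Hence $\omega_\eps=\frac i2\cd\ol\cd{\cal K}$. Since $\omega_0=\frac i2\cd\ol\cd\log\int\sigma$, (iii) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{series}]
Expand $\Phi(\eps,\sigma)=\sum_{j\geq1}\eps^j\Phi_j(\sigma)$. Each $\Phi_j$ is holomorphic on ${\cal U}$, and $|\Phi_j|\leq2(\Lambda/c_0)^j$ by Cauchy's inequality. Evaluating at $\sigma=|\psi|^2$ gives real functions on $M_n$, which we also call $\Phi_j$. We must bound their derivatives.

Let $\psi(z)$ be a holomorphic lift over a coordinate ball $|z|<R_0$, with $\|\psi(0)\|=1$ and $\|\psi(z)-\psi(0)\|<1/10$. Put $\sigma(z,z')=h(\psi(z),\psi(z'))$. Then
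\[
\Big|\int\sigma-1\Big|\leq0.21,\qquad|\sigma|\leq\tfrac12\big(|\psi(z)|^2+|\psi(z')|^2\big),
\]
so $\sigma(z,z')\in{\cal U}$ by \eqref{K3}. Let $|z|\leq R_0/2$, and let $X_1,\ldots,X_k$ be Euclidean unit vectors. The function
\[
(t_1,\ldots,t_k)\mapsto\Phi_j\Big(\sigma\big(z+\textstyle\sum t_iX_i,\ z+\sum\ol t_iX_i\big)\Big)
\]
is holomorphic on the polydisc $|t_i|<R_0/2k$, and equals $\Phi_j(z+\sum t_iX_i)$ for real $t_i$. Hence
\begin{equation}\label{cauchy}
|\cd_{X_1}\cdots\cd_{X_k}\Phi_j(z)|\leq2(2k/R_0)^k(\Lambda/c_0)^j.
\end{equation}
By Lemma \ref{lift}, finitely many such balls $|z|<R_0/2$ cover $M_n$. So $\|\Phi_j\|_{C^k}\leq C_k(\Lambda/c_0)^j$, with $C_k$ depending only on $k$, $g_\Sigma$ and $n$.

If $\Sigma=S^2$ then, about any point $[\psi]$ with $\|\psi\|=1$, we may use the chart $\psi(z)=\psi+z$, where $z\in\psi^\perp\subset H^0(L)$, $|z|=\|z\|$ and $R_0=1/10$. At $z=0$, $g_0$ is the Euclidean metric. The Christoffel form of $g_0$ is
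\[
\Gamma_z(X,Y)=-\frac{\ip{X,z}Y+\ip{Y,z}X}{1+|z|^2},
\]
and each of its derivatives at $0$ is bounded, as a multilinear map, independently of $n$. Iterate the formula
\[
\nabla T(X_0,X_1,\ldots)=\cd_{X_0}T(X_1,\ldots)-\sum_iT(\ldots,\Gamma(X_0,X_i),\ldots).
\]
This expresses $\nabla^k\Phi_j(0)$ as a sum of compositions of derivatives of $\Phi_j$ and of $\Gamma$. The number of terms depends only on $k$, and no traces are taken. So \eqref{cauchy} gives a constant $C_k$ independent of $n$.

Finally, let $J$ be the complex structure of $M_n$. By Lemma \ref{potential}(iii),
\begin{equation}\label{hess}
(g_\eps-g_0)(X,X)=\tfrac14\big(\nabla^2\Psi_\eps(X,X)+\nabla^2\Psi_\eps(JX,JX)\big).
\end{equation}
As $\nabla J=0$, summing the series gives $\|g_\eps-g_0\|_{C^k}\leq C_{k+2}\,\eps\Lambda/c_0$ for $\eps\Lambda\leq c_0/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{equiv}]
Since $\eps\to0$, (a) is equivalent to $\eps\Lambda\to0$, which implies (b) by Theorem \ref{series}. Clearly (b) implies (c). As $(M_n,g_0)$ has diameter $\pi/2$ for every $n$, (c) implies that the difference of the two distance functions tends uniformly to zero, and hence (d).

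If (a) fails, then $\eps\log n\geq b>0$ along a subsequence. Along it $n\to\infty$, and eventually $\nu\geq n/2$. Proposition \ref{diam} gives
\[
\liminf\,{\rm diam}(M_n,g_\eps)^2\geq\frac{\pi^2}4+\frac b{16\pi}.
\]
The Gromov-Hausdorff distance is at least half the difference of the diameters, so (d) fails.
\end{proof}

\section{Convergence of the spectrum}\label{sec7}

Let $\Sigma=S^2$, with any metric, and let $0=\lambda_0<\lambda_1\leq\lambda_2\leq\cdots$ denote the eigenvalues of the Laplacian of a metric on $M_n$. Following Bando and Urakawa \cite{banura}, Garc\'ia Lara and Speight compare the Rayleigh quotients of $g_\eps$ and $g_0$ directly. This bounds $|\log(\lambda_k(g_\eps)/\lambda_k(g_0))|$ by $(2n+1)\delta(n,\eps)$, the factor $2n$ arising from the volume forms. Our derivative estimates let us remove that factor, by first matching the volume forms with Moser's method \cite{mos}.

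\begin{cor}\label{spec}
There exists $C>0$, depending only on $g_\Sigma$, such that, whenever $\eps\log(n+1)\leq c_0/2$,
\[
(n+1)^{-C\eps}\leq\frac{\lambda_k(g_\eps)}{\lambda_k(g_0)}\leq(n+1)^{C\eps}\qquad\text{for all }k\geq1.
\]
Moreover, all sectional curvatures of $g_\eps$ lie in $[1-C\eps\Lambda,\,4+C\eps\Lambda]$.
\end{cor}

\begin{proof}
Let $0\leq s\leq\eps$. By Theorem \ref{main}, $cg_0\leq g_s\leq Cg_0$. The Levi-Civita connexion of $g_s$ is $\nabla+S$, where
\[
2g_s(S(X,Y),Z)=(\nabla_Xg_s)(Y,Z)+(\nabla_Yg_s)(X,Z)-(\nabla_Zg_s)(X,Y).
\]
By Theorem \ref{series}, $S$ and $\nabla S$ have norm at most $Cs\Lambda$ as multilinear maps. The curvature tensors of $g_s$ and $g_0$, evaluated on $(X,Y,Z)$, differ by
\[
(\nabla_XS)(Y,Z)-(\nabla_YS)(X,Z)+S(X,S(Y,Z))-S(Y,S(X,Z)).
\]
Together with $\|g_s-g_0\|_{C^0}\leq Cs\Lambda$, this gives the curvature bound.

Let $H_s$ be the Hessian of $\cd_s\Psi_s$ with respect to $g_s$. Differentiating the series of Theorem \ref{series} gives $\|\cd_s\Psi_s\|_{C^2}\leq C\Lambda$. With the bound on $S$, this yields $|H_s(X,X)|\leq C\Lambda g_s(X,X)$. The combination of Hessians in \eqref{hess} is the same for every k\"ahler metric on $(M_n,J)$, so
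\[
\cd_sg_s(X,X)=\tfrac14\big(H_s(X,X)+H_s(JX,JX)\big).
\]
Let $\Theta_s$ be the flow of the time-dependent vector field $Y_s=-\frac14{\rm grad}_{g_s}\cd_s\Psi_s$, with $\Theta_0$ the identity. Since ${\cal L}_{Y_s}g_s=-\frac12H_s$,
\[
\cd_s(\Theta_s^*g_s)=\Theta_s^*P_s,\qquad P_s(X,X):=\tfrac14\big(H_s(JX,JX)-H_s(X,X)\big).
\]
The tensor $P_s$ is trace free with respect to $g_s$, so the volume form of $\Theta_s^*g_s$ is independent of $s$. Also $|P_s(X,X)|\leq C\Lambda g_s(X,X)$, so integration in $s$ gives
\[
e^{-C\eps\Lambda}g_0\leq\Theta_\eps^*g_\eps\leq e^{C\eps\Lambda}g_0.
\]
The Rayleigh quotients of any function with respect to $\Theta_\eps^*g_\eps$ and $g_0$ therefore agree to within a factor $e^{C\eps\Lambda}=(n+1)^{C\eps}$. Since $\Theta_\eps^*g_\eps$ is isometric to $g_\eps$, the min-max principle completes the proof.
\end{proof}

The quantum energy levels of $n$ vortices are modelled by $\lambda_k(g_\eps)/2\eps$. So, in the range of Corollary \ref{spec}, the partition function at any temperature $T$ lies between the values of its Fubini-Study approximation \cite{manwan} at the temperatures $(n+1)^{\pm C\eps}T$. This range does not include the thermodynamic limit, in which $\eps$ is a fixed small multiple of $n$. There Theorem \ref{main} and Proposition \ref{diam} show that $g_\eps$ is far from $g_0$. The configurations we used to show this are very special, however, and we do not know whether the Fubini-Study spectrum still gives a good approximation to the free energy per vortex.

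\begin{thebibliography}{99}

\bibitem{banura} S. Bando and H. Urakawa, Generic properties of the eigenvalue of the Laplacian for compact Riemannian manifolds, {\it T\^ohoku Math. J.} {\bf 35} (1983) 155--172.

\bibitem{bapman} J.M. Baptista and N.S. Manton, The dynamics of vortices on $S^2$ near the Bradlow limit, arXiv:hep-th/0208001.

\bibitem{bra} S.B. Bradlow, Vortices in holomorphic line bundles over closed K\"ahler manifolds, {\it Commun. Math. Phys.} {\bf 135} (1990) 1--17.

\bibitem{cheman} H.-Y. Chen and N.S. Manton, The K\"ahler potential of abelian Higgs vortices, arXiv:hep-th/0407011.

\bibitem{garspe} R.I. Garc\'ia Lara and J.M. Speight, The geometry of the space of vortices on a two-sphere in the Bradlow limit, arXiv:2210.00966.

\bibitem{gonram} A. Gonz\'alez-Arroyo and A. Ramos, Dynamics of critical vortices on the torus and on the plane, arXiv:hep-th/0610294.

\bibitem{grihar} P. Griffiths and J. Harris, {\it Principles of Algebraic Geometry} (Wiley, 1978).

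\bibitem{hklr} N.J. Hitchin, A. Karlhede, U. Lindstr\"om and M. Ro\v cek, Hyperk\"ahler metrics and supersymmetry, {\it Commun. Math. Phys.} {\bf 108} (1987) 535--589.

\bibitem{kazwar} J.L. Kazdan and F.W. Warner, Curvature functions for compact 2-manifolds, {\it Ann. Math.} {\bf 99} (1974) 14--47.

\bibitem{manrom} N.S. Manton and N.M. Rom\~ao, Vortices and Jacobian varieties, arXiv:1010.0644.

\bibitem{mansut} N.S. Manton and P.M. Sutcliffe, {\it Topological Solitons} (Cambridge University Press, 2004).

\bibitem{manwan} N.S. Manton and S. Wang, Quantum statistical mechanics of dissolving vortices, arXiv:2212.06016.

\bibitem{mos} J. Moser, On the volume elements on a manifold, {\it Trans. Amer. Math. Soc.} {\bf 120} (1965) 286--294.

\bibitem{rin} N.A. Rink, Vortices and the Abel-Jacobi map, arXiv:1304.3386.

\bibitem{tia} G. Tian, On a set of polarized K\"ahler metrics on algebraic manifolds, {\it J. Differential Geom.} {\bf 32} (1990) 99--130.

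\end{thebibliography}

\end{document}
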